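# A short proof of the asymptotics of the linear polarization constants of $\ell_p^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carando, Pinasco and Rodríguez found the order of growth of the linear polarization constant $\mathbf c(\ell_p^d)$ for $p<\infty$, and found it up to a factor $\sqrt{\log d}$ for $p=\infty$. We give a short, self-contained proof. The upper bound comes from one integration by parts on a cube, and the lower bound from the inequality of arithmetic and geometric means. The proof also removes the logarithm and gives constants independent of $p$.

## 1. Introduction

Let $X$ be a Banach space over $\mathbb K=\mathbb R$ or $\mathbb C$. For a polynomial $P$ on $X$, write $\|P\|=\sup_{\|x\|\le1}|P(x)|$. The *$n$th linear polarization constant* $\mathbf c_n(X)$, introduced in [BST], is the least constant such that
$$
\|\psi_1\|\cdots\|\psi_n\|\le \mathbf c_n(X)\,\|\psi_1\cdots\psi_n\|\qquad\text{for all }\psi_1,\dots,\psi_n\in X^*.
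$$
The *linear polarization constant* is $\mathbf c(X)=\lim_n \mathbf c_n(X)^{1/n}$. It was defined by Révész and Sarantopoulos [RS], who showed that the limit exists.

### Previous results

The constant $\mathbf c(\ell_2^d)$ has order $\sqrt d$. It was computed by García-Vázquez and Villa [GV] for real scalars and by Pappas and Révész [PR] for complex scalars. It is also known that $\mathbf c(\ell_1^d(\mathbb C))=d$ [RS]. The main theorem of Carando, Pinasco and Rodríguez [CPR, Theorem 2.1] states that, over either field and as $d\to\infty$,
$$
\mathbf c(\ell_p^d)\asymp d^{1/p}\quad(1\le p\le2),\qquad
\mathbf c(\ell_p^d)\asymp \sqrt d\quad(2\le p<\infty),
$$
$$
\sqrt d\ \lesssim\ \mathbf c(\ell_\infty^d)\ \lesssim\ \sqrt{d\log d}.
$$
The implied constants may depend on $p$. By a separate probabilistic argument they also prove $\mathbf c(\ell_\infty^d(\mathbb C))\ge\sqrt d$.

I know of no other proof of their theorem, and of no paper that closes the gap at $p=\infty$. Martínez and Ortega-Moreno [MO] recently proved that $\mathbf c_n\le n^{n/2}$ for real Hilbert spaces, and Ambrus [A] gave an elementary proof. It follows that $\mathbf c_n(\ell_p^d(\mathbb R))^{1/n}\le d^{1/p-1/2}\sqrt n$ for $p\le2$ [GOP]. This bound grows with $n$, so it does not control $\mathbf c(\ell_p^d)$.

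### The result

**Theorem.** *Let $\mathbb K=\mathbb R$ or $\mathbb C$, let $d\ge1$ and $1\le p\le\infty$, and put $\alpha=\max\{1/p,\,1/2\}$. Then*
$$
d^{\alpha}\ \le\ \mathbf c(\ell_p^d(\mathbb K))\ \le\ \pi e\,d^{\alpha}.
$$

This contains the whole of [CPR, Theorem 2.1]. The main contribution is the short proof in Sections 2 and 3, which uses no outside results beyond calculus and the standard inequalities. The statement is also stronger in two ways: it gives the exact order $\mathbf c(\ell_\infty^d)\asymp\sqrt d$, and its constants are explicit and independent of $p$. Section 4 compares the two proofs and credits the ideas used.

We write $a\cdot x=\sum_k a_kx_k$ and use the convention $1/\infty=0$.

## 2. An integration by parts

Let $Q=[-1,1]^d$ and $w(x)=\prod_{k=1}^d\cos(\pi x_k/2)$. The function $w$ vanishes on the boundary of $Q$. Since $\cos(\pi t/2)$ and $\sin(\pi t/2)$ are orthonormal in $L^2[-1,1]$, the partial derivatives of $w$ are orthogonal in $L^2(Q)$, and
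$$
\|w\|_{L^2(Q)}=1,\qquad \|a\cdot\nabla w\|_{L^2(Q)}=\frac\pi2\,\|a\|_2\quad(a\in\mathbb R^d).\tag{1}
$$
In particular, $w^2$ is a probability density on $Q$.

**Lemma.** *For every nonzero $a\in\mathbb C^d$,*
$$
\int_Q\log|a\cdot x|\;w(x)^2\,dx\ \ge\ \log\frac{\|a\|_2}{\pi e}.
$$

*Proof.* By scaling we may assume $\|a\|_2=\pi$. We must then show that the integral is at least $-1$.

Suppose first that $a$ is real. Put $h(t)=\max\{0,-\log|t|\}$ and $H(t)=\int_0^t h$. Then $H$ is absolutely continuous, and $|H|\le\int_0^1(-\log t)\,dt=1$. Almost everywhere,
$$a\cdot\nabla\big[H(a\cdot x)\big]=\pi^2\,h(a\cdot x).$$
Multiply by $w^2$ and integrate by parts in each coordinate. The boundary terms vanish, so Cauchy–Schwarz and (1) give
$$
\pi^2\int_Q h(a\cdot x)\,w^2\,dx
=-2\int_Q H(a\cdot x)\,w\,(a\cdot\nabla w)\,dx
\le 2\,\|w\|_{L^2(Q)}\,\|a\cdot\nabla w\|_{L^2(Q)}=\pi^2 .
$$
Since $\log|t|\ge-h(t)$, this proves the real case.

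In general, write $a=\sqrt s\,u+i\sqrt{1-s}\,v$, where $0\le s\le1$ and $u,v$ are real vectors of length $\pi$. For $x\in Q$ we have $|a\cdot x|^2=s(u\cdot x)^2+(1-s)(v\cdot x)^2$. By concavity of the logarithm, almost everywhere
$$
\log|a\cdot x|\ \ge\ s\log|u\cdot x|+(1-s)\log|v\cdot x|.
$$
Now apply the real case to $u$ and $v$. $\square$

## 3. Proof of the theorem

Let $X=\ell_p^d(\mathbb K)$. We use the standard comparison of norms
$$
\|x\|_2\le d^{\,\alpha-1/p}\,\|x\|_p .\tag{2}
$$

**Upper bound.** Let $\psi_j(x)=a_j\cdot x$, for $1\le j\le n$, be functionals of norm one on $X$. By Cauchy–Schwarz and (2), $\|a_j\|_2\ge d^{1/p-\alpha}$. The cube $d^{-1/p}Q$ lies in the unit ball of $X$, and a supremum is at least an average. Hence, by the lemma,
$$
\log\|\psi_1\cdots\psi_n\|
\ \ge\ \sum_{j=1}^n\int_Q\log\big|d^{-1/p}a_j\cdot x\big|\;w(x)^2\,dx
\ \ge\ n\log\frac{d^{-\alpha}}{\pi e}.
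$$
Thus $\mathbf c_n(X)\le(\pi e\,d^\alpha)^n$ for every $n$, and so $\mathbf c(X)\le\pi e\,d^\alpha$.

**Lower bound.** Repeat each of $N$ given functionals $m$ times. Since $\|P^m\|=\|P\|^m$, this shows $\mathbf c_{mN}(X)\ge\mathbf c_N(X)^m$, and hence $\mathbf c(X)\ge\mathbf c_N(X)^{1/N}$. It therefore suffices to find one finite family of norm-one functionals whose absolute values have geometric mean at most $d^{-\alpha}$ whenever $\|x\|_p\le1$.

If $p\le2$, take the $d$ coordinate functionals. By the AM–GM inequality,
$$
\Big(\prod_{k=1}^d|x_k|\Big)^{1/d}\le\Big(\frac1d\sum_{k=1}^d|x_k|^p\Big)^{1/p}\le d^{-1/p}.
$$

If $p\ge2$, take the $2^d$ norm-one functionals $\psi_\varepsilon(x)=d^{1/p-1}\,\varepsilon\cdot x$, where $\varepsilon\in\{-1,1\}^d$. The average of $|\varepsilon\cdot x|^2$ over $\varepsilon$ is $\|x\|_2^2$, because the cross terms cancel. By AM–GM and (2),
$$
\Big(\prod_\varepsilon|\psi_\varepsilon(x)|\Big)^{1/2^d}
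\le\Big(\frac1{2^d}\sum_\varepsilon|\psi_\varepsilon(x)|^2\Big)^{1/2}
=d^{1/p-1}\|x\|_2\le d^{-1/2}.\tag{3}
$$
This completes the proof. $\square$

## 4. Comparison, credits and remarks

### What has been removed

For the lower bound with $p>2$, the proof in [CPR] introduces admissible measures and approximates a continuous measure on the dual sphere by empirical measures. It then passes to the limit using weak\* convergence, compactness and truncated logarithms. The resulting integral is estimated through the volumes of $\ell_p$ balls and the value of $\mathbf c(\ell_2^d)$. Inequality (3) replaces all of this.

For the upper bounds, [CPR] averages over the Euclidean sphere, projected radially onto the sphere of $\ell_p^d$. This requires the asymptotics of the logarithmic integral over the sphere, spherical moments of $\ell_p$ norms, and the size of the maximum of $d$ Gaussian variables. The ranges $p<2$, $2<p<\infty$ and $p=\infty$ are then handled in separate steps. Here the lemma replaces these estimates, and one computation covers every $p$ and both fields. The Hilbert space case is not used as an input.

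### Sources of the ideas

Bounding the norm of a product below by averaging its logarithm is the method of [GV], [PR] and [CPR]. The coordinate example for $p\le2$ is the one in [CPR]. Functionals with random signs appear in [CPR, Section 3], where they are combined with a net on the torus and a Markov-type inequality. Taking every sign vector exactly once makes those tools unnecessary.

Inequalities like the lemma are known for other measures. For the torus, see Ullrich [U] and Rodriguez-Villegas, Toledano and Vaaler [RTV]. For the uniform measure on the cube, such an inequality follows from Ball's slicing theorem [B]. The weight $w^2$ is chosen so that none of these results is needed.

The integration by parts is a form of the classical fact that Fisher information bounds the maximum of a density; see [BCG, Proposition 2.2]. The density $w^2$ and the dimension-free derivative bound given by (1) are also used by Guo, Fang and Lu [GFL] for vector balancing. I claim no novelty for these ingredients, only for their use in this problem.

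### Two remarks

Neither remark is needed for the theorem.

**1. Where the logarithm came from.** The spherical averaging of [CPR] can itself be shortened by using a standard Gaussian vector $G=(g_1,\dots,g_d)$ in $\mathbb K^d$. For $P=\psi_1\cdots\psi_n$ we have $|P(G)|\le\|P\|\,\|G\|_p^n$, and $a\cdot G$ has the law of $\|a\|_2\,g_1$. Taking logarithms and expectations, and using (2) and Jensen's inequality, gives
$$
\mathbf c(\ell_p^d)\le e^{-\mathbb E\log|g_1|}\,d^{\,\alpha-1/p}\;\mathbb E\|G\|_p .
$$
Jensen's inequality also gives $\mathbb E\|G\|_p\le(d\,\mathbb E|g_1|^p)^{1/p}$ for $p<\infty$, and $\exp\big((\mathbb E\|G\|_\infty)^2/4\big)\le d\,\mathbb E e^{|g_1|^2/4}$. This recovers the upper bounds of [CPR], including the factor $\sqrt{\log d}$. That factor is the size of the largest Gaussian coordinate, and averaging over a cube avoids it.

**2. A fixed number of functionals.** Let $\mathbb K=\mathbb C$, $p\ge2$ and $n\ge d$. In (3), replace the sign vectors by the $n$ vectors $b_j=(e^{2\pi ijk/n})_{k=1}^d$, for $1\le j\le n$. Their entries have modulus one, and $\frac1n\sum_j|b_j\cdot x|^2=\|x\|_2^2$. The same computation, together with the upper bound, gives
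$$
d^{n/2}\le\mathbf c_n(\ell_p^d(\mathbb C))\le(\pi e)^n\,d^{n/2}.
$$
This improves [CPR, Proposition 3.1], which states that $\mathbf c_n(\ell_\infty^d(\mathbb C))\ge\frac12\,d^{n/2}(24n)^{-d/2}$. For $n<d$ that bound is less than $1$, since $d^n\le n^ne^d\le(en)^d$, so it holds trivially.
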